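\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Seq}{\mathbin{;}}
\newcommand{\Nil}{\mathbf{nil}}
\newcommand{\Term}{\mathbf{term}}
\newcommand{\rely}{\mathop{\mathbf{rely}}\nolimits}
\newcommand{\guar}{\mathop{\mathbf{guar}}\nolimits}
\newcommand{\Any}{\boldsymbol{\alpha}}
\newcommand{\Prog}{\boldsymbol{\pi}}
\newcommand{\Env}{\boldsymbol{\epsilon}}
\newcommand{\defs}{\mathrel{\widehat{=}}}
\newcommand{\why}[1]{\qquad\text{\small #1}}

\title{Parallel introduction by one induction:\\
a short proof of the rely/guarantee law\\ in synchronous program algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parallel introduction law is the central rely/guarantee result in the
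synchronous program algebra of Hayes, Meinicke, Winter and Colvin. Its
derivation rests on a series of equalities for synchronising finite, infinite
and aborting iterations. We show that the law needs none of them. It needs a
single refinement that has a rely command on its left side, and because a rely
command is a least fixed point, that refinement follows by unfolding the right
side once. The resulting proof is a few lines long and establishes the same law
from fewer axioms: conjunctivity of sequential composition, abort strictness of
the synchronous operators and the axiom for synchronising infinite iterations
are all unused. We also derive the version of the law for relational
postconditions, directly from the axioms and two standard iteration laws.
\end{abstract}

\section{Introduction}

Our aim is a derivation of the rely/guarantee rule for parallel composition
\cite{Jones83} that is short enough to be checked by hand, starting from the
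axioms. The setting is the synchronous refinement algebra of Hayes, Meinicke,
Winter and Colvin \cite{HMWC17}.

\paragraph{Relies and guarantees as commands.}
In that algebra $c \sqsubseteq d$ means that $d$ implements $c$. The command
$\guar g$ confines program steps to the relation $g$, and $\rely r$ aborts once
the environment takes a step outside the relation $r$. Both are attached to
other commands by weak conjunction, $\Cap$. The command $\Term$ permits
finitely many program steps and any behaviour of the environment.

\paragraph{Parallel introduction.}
The law that we prove is Lemma \emph{introduce-parallel} of
\cite[Section 8.2]{HMWC17}. If $c$ and $d$ are both solutions of
\begin{equation}\label{side}
  x \Cap \Term = x \qquad\text{and}\qquad x \parallel \Term = x ,
\end{equation}
then for all relations $r$, $r_0$ and $r_1$,
\begin{equation}\label{law}
  \rely r \Cap (c \Cap d) \;\sqsubseteq\;
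  (\rely(r \cup r_0) \Cap \guar r_1 \Cap c) \parallel
  (\rely(r \cup r_1) \Cap \guar r_0 \Cap d).
\end{equation}

\paragraph{Where the work lies.}
An interchange axiom reduces (\ref{law}) to a fact about a rely in parallel
with a guarantee. In \cite{HMWC17} that fact is the equality
$\rely r = \rely r \parallel \guar r$. It is obtained by splitting each
iteration into its finite and infinite parts, separating off the aborting
behaviour, synchronising the parts in pairs and reassembling the results. The
pair of infinite parts requires an axiom of its own,
$a^\infty \parallel b^\infty = (a \parallel b)^\infty$.

\paragraph{One refinement, one induction.}
Only the direction $\sqsubseteq$ of the equality is ever used. In that
direction there is no need to calculate the parallel composition: it suffices
that the composition is a pre-fixed point of the function that defines the
rely. This is a check on a single step, and it covers finite, infinite and
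aborting behaviours together. The same check also performs the weakening of
the rely from $r$ to $r \cup g$.

\paragraph{Overview of paper.}
Section~\ref{S-algebra} lists the axioms and definitions that we use.
Section~\ref{S-law} contains the whole proof of (\ref{law}).
Section~\ref{S-spec} derives the version for relational postconditions, and
Section~\ref{S-related} compares the proof with earlier ones.

\section{Synchronous Refinement Algebra}\label{S-algebra}

Commands form a complete lattice under $\sqsubseteq$. The meet $\sqcap$ is
non-deterministic choice, the least element $\bot$ is abort, and the greatest
element $\top$ is the infeasible command. Among binary operators, sequential
composition binds most tightly and choice least tightly.

\subsection{Commands and atomic steps}

A set $\mathcal{A}$ of commands, closed under $\sqcap$, consists of the
\emph{atomic steps}. For each relation $r$ on the state space $\Sigma$ it
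contains a program step $\pi(r)$ and an environment step $\epsilon(r)$. The
maps $\pi$ and $\epsilon$ send unions to choices and $\emptyset$ to $\top$, and
hence they reverse inclusions. We write $\Prog$ and $\Env$ for their values at
the universal relation, and $\overline{r}$ for the complement of $r$. The step
$\Any = \Prog \sqcap \Env$ is the least element of $\mathcal{A}$.
Figure~\ref{F-axioms} gives the remaining assumptions. Each is an axiom of
\cite{HMWC17} or a special case of one, except for the monotonicity
properties, which follow there from distribution over choice.

\begin{figure}[ht]
\hrule\medskip
Let $c$, $d$, $e$, $c_i$, $d_i$ be commands and $a, b \in \mathcal{A}$.

\smallskip
\textbf{Sequential composition} is associative and monotone, with identity
$\Nil$.
\begin{equation}\label{seq}
  (c \sqcap d) \Seq e = c \Seq e \sqcap d \Seq e
  \qquad\qquad \bot \Seq c = \bot
\end{equation}
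\textbf{Parallel} is commutative, and $a \parallel b \in \mathcal{A}$.
\begin{gather}
  c \parallel (d \sqcap e) = c \parallel d \sqcap c \parallel e
    \label{par-choice}\\
  \Nil \parallel \Nil = \Nil
    \qquad\qquad a \Seq c \parallel \Nil = \top \label{par-nil}\\
  a \Seq c \parallel b \Seq d = (a \parallel b) \Seq (c \parallel d)
    \label{par-step}\\
  a \parallel \Env = a
    \qquad\qquad \pi(g) \parallel \epsilon(r) = \pi(g \cap r) \label{par-env}
\end{gather}
\textbf{Weak conjunction} is associative, commutative, idempotent and monotone.
\begin{equation}\label{interchange}
  (c_0 \parallel d_0) \Cap (c_1 \parallel d_1) \sqsubseteq
  (c_0 \Cap c_1) \parallel (d_0 \Cap d_1)
\end{equation}
\hrule
\caption{Axioms used for the parallel introduction law}\label{F-axioms}
\end{figure}

\subsection{The guarantee and rely commands}

The iterations $c^\omega$ and $c^\star$ are the least and greatest fixed
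points, respectively, of $x \mapsto \Nil \sqcap c \Seq x$. The definitions of
\cite{HMWC17} are
\[
  \guar g \defs (\pi(g) \sqcap \Env)^\omega, \qquad
  \rely r \defs
    (\Prog \sqcap \epsilon(r) \sqcap \epsilon(\overline{r}) \Seq \bot)^\omega,
  \qquad
  \Term \defs \Any^\star \Seq \Env^\omega .
\]
Because $\epsilon(\overline{r}) \Seq \bot \sqsubseteq \epsilon(\overline{r})$,
adding the alternative $\epsilon(\overline{r})$ to the body of the rely changes
nothing, so the body equals $\Any \sqcap \epsilon(\overline{r}) \Seq \bot$.
By (\ref{seq}), $\rely r$ is therefore the least fixed point of
$x \mapsto \Nil \sqcap \Any \Seq x \sqcap \epsilon(\overline{r}) \Seq \bot$.
The least fixed point of a monotone function on a complete lattice lies below
each of its pre-fixed points \cite{Tarski55}, and so
\begin{equation}\label{induct}
  \Nil \sqcap \Any \Seq x \sqcap \epsilon(\overline{r}) \Seq \bot
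    \sqsubseteq x
  \quad\Longrightarrow\quad \rely r \sqsubseteq x .
\end{equation}

\section{Parallel introduction law}\label{S-law}

A thread that tolerates interference $r \cup g$, running beside a thread that
guarantees $g$, can abort only after an external step outside $r$.

\begin{lemma}[rely-split]\label{L-split}
For all relations $r$ and $g$, \
$\rely r \sqsubseteq \rely(r \cup g) \parallel \guar g$.
\end{lemma}

\begin{proof}
Let $s = r \cup g$, $b = \pi(g) \sqcap \Env$ and
$X = \rely s \parallel \guar g$. By (\ref{par-choice}) and (\ref{par-env}),
\[
  \epsilon(\overline{s}) \parallel b
  \;=\; \pi(g \cap \overline{s}) \sqcap \epsilon(\overline{s})
  \;=\; \epsilon(\overline{s})
  \;\sqsupseteq\; \epsilon(\overline{r}).
\]
Also $\Any \parallel b \sqsupseteq \Any$, as $\Any$ is the least atomic step.
Hence
\begin{align*}
  X ={}& \why{unfold both fixed points once}\\
  & (\Nil \sqcap \Any \Seq \rely s \sqcap \epsilon(\overline{s}) \Seq \bot)
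    \parallel (\Nil \sqcap b \Seq \guar g)\\
  ={}& \why{distribute (\ref{par-choice}); terms pairing $\Nil$ with a step
            are $\top$ (\ref{par-nil}); synchronise (\ref{par-step})}\\
  & \Nil \sqcap (\Any \parallel b) \Seq X \sqcap
    (\epsilon(\overline{s}) \parallel b) \Seq (\bot \parallel \guar g)\\
  \sqsupseteq{}& \why{the two bounds above; $\bot$ is the least command}\\
  & \Nil \sqcap \Any \Seq X \sqcap \epsilon(\overline{r}) \Seq \bot ,
\end{align*}
and (\ref{induct}) gives $\rely r \sqsubseteq X$.
\end{proof}

The law now follows by interchange, along the lines of
\cite{Hayes16,HME24}.

\begin{theorem}[introduce-parallel]\label{T-main}
For all commands $c$, $d$ and relations $r$, $r_0$, $r_1$,
\begin{equation}\label{general}
  \rely r \Cap (c \parallel d) \;\sqsubseteq\;
  (\rely(r \cup r_0) \Cap \guar r_1 \Cap c) \parallel
  (\rely(r \cup r_1) \Cap \guar r_0 \Cap d).
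\end{equation}
If $c$ and $d$ both satisfy (\ref{side}), then (\ref{law}) holds.
\end{theorem}

\begin{proof}
\begin{align*}
  & \rely r \Cap (c \parallel d)\\
  \sqsubseteq{}& \why{duplicate $\rely r$ by idempotence and apply
                      Lemma~\ref{L-split} to each copy}\\
  & (\rely(r \cup r_0) \parallel \guar r_0) \Cap
    (\guar r_1 \parallel \rely(r \cup r_1)) \Cap (c \parallel d)\\
  \sqsubseteq{}& \why{interchange (\ref{interchange}) twice;
                      $\Cap$ is commutative}\\
  & (\rely(r \cup r_0) \Cap \guar r_1 \Cap c) \parallel
    (\rely(r \cup r_1) \Cap \guar r_0 \Cap d).
\end{align*}
If $c$ and $d$ satisfy (\ref{side}), then by (\ref{interchange}),
\[
  c \Cap d = (c \parallel \Term) \Cap (\Term \parallel d)
  \sqsubseteq (c \Cap \Term) \parallel (\Term \Cap d) = c \parallel d ,
\]
so (\ref{general}) implies (\ref{law}).
\end{proof}

\section{Strong specifications}\label{S-spec}

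The proof of the main law is complete. In \cite[Section 8.3]{HMWC17} the law is
then specialised to relational postconditions, and this section recovers that
version as well.

Doing so requires further parts of the algebra of \cite{HMWC17}. Sequential
composition distributes over all choices in its first argument, so that
$\top \Seq c = \top$, and over non-empty choices in its second
(\emph{conjunctivity}). Parallel distributes over non-empty choices and has
identity $\Env^\omega$. \emph{Tests}, written $t$ and $u$, form a Boolean
algebra of commands with least element $\Nil$, greatest element $\top$ and
complement $\neg$. On tests, sequential composition is the lattice join. Each
$p \subseteq \Sigma$ gives a test $\tau(p)$, with $\tau(\emptyset) = \top$ and
$\tau(p) \Seq \tau(p') = \tau(p \cap p')$. Tests satisfy the axiom
\begin{equation}\label{test-par}
  t \Seq c \parallel t \Seq d = t \Seq (c \parallel d).
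\end{equation}
With $c^0 = \Nil$, $c^{i+1} = c \Seq c^i$ and
$c^\infty \defs c^\omega \Seq \top$, we also have two standard laws of
sequential iteration \cite[Section 2.1]{HMWC17}, the second being the isolation
law of von Wright \cite{Wright04}:
\begin{equation}\label{iter}
  c^\star = \bigsqcap_{i \in \mathbb{N}} c^i
  \qquad\qquad c^\omega = c^\star \sqcap c^\infty .
\end{equation}
We take $\Sigma$ to be non-empty, since otherwise $\Nil = \top$ and all
commands coincide. Writing $q(\sigma)$ for
$\{\sigma' \mid (\sigma,\sigma') \in q\}$, the specification with postcondition
$q$ is
\[
  [q] \defs \bigsqcap_{\sigma \in \Sigma}
     \tau(\{\sigma\}) \Seq \Term \Seq \tau(q(\sigma)).
\]
By (\ref{general}), all we need is
$[q_0 \cap q_1] \sqsubseteq [q_0] \parallel [q_1]$. We treat the initial and
final tests in turn.

\begin{lemma}[initial-tests]\label{L-initial}
If $\Term \sqsubseteq x$ and $\Term \sqsubseteq y$, then
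$t \Seq x \parallel u \Seq y = t \Seq u \Seq (x \parallel y)$.
In particular, $t \parallel u = t \Seq u$.
\end{lemma}

\begin{proof}
Unfolding gives
$\Term = \Nil \sqcap \Env \Seq \Env^\omega \sqcap \Any \Seq \Term$.
Each alternative yields $\top$ in parallel with $\top$, by (\ref{par-nil}) and
monotonicity, because $\top$ refines both $\Any \Seq \Nil$ and $\Nil$. Thus
$\top \parallel \Term = \top$. Let $Z = t \Seq x \parallel u \Seq y$. By
(\ref{test-par}),
\[
  \neg t \Seq Z = \top \parallel \neg t \Seq u \Seq y
  \sqsupseteq \top \parallel \Term = \top .
\]
So $Z = (t \sqcap \neg t) \Seq Z = t \Seq Z$, and symmetrically
$Z = u \Seq Z$. By (\ref{test-par}) again,
\[
  Z = t \Seq u \Seq Z = t \Seq u \Seq x \parallel t \Seq u \Seq y
    = t \Seq u \Seq (x \parallel y).
\]
For the last claim take $x = y = \Nil$.
\end{proof}

\begin{lemma}[final-tests]\label{L-final}
$\Term \Seq t \Seq u \sqsubseteq \Term \Seq t \parallel \Term \Seq u$.
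\end{lemma}

\begin{proof}
Put $F_0(t) = \Env^\infty$ and $F_{n+1}(t) = t \sqcap \Any \Seq F_n(t)$.
We have $F_1(t) \sqsubseteq \Env \Seq \Env^\infty = F_0(t)$, so the sequence
decreases by monotonicity. By conjunctivity,
$F_n(t) = (\bigsqcap_{i<n} \Any^i \Seq t) \sqcap \Any^n \Seq \Env^\infty$.
Since $\Any^{i+j} \sqsubseteq \Any^i \Seq \Env^j$, we have
$\Any^\star \Seq \Env^\star = \Any^\star$, and (\ref{iter}) gives
\begin{equation}\label{limit}
  \Term \Seq t
  = \Any^\star \Seq (\Env^\star \Seq t \sqcap \Env^\infty)
  = \Any^\star \Seq t \sqcap \Any^\star \Seq \Env^\infty
  = \bigsqcap_{n \in \mathbb{N}} F_n(t).
\end{equation}
We show $F_n(t \Seq u) \sqsubseteq F_n(t) \parallel F_n(u)$ by induction on
$n$. The base case is
$\Env^\infty = \Env^\infty \parallel \Env^\omega
 \sqsubseteq \Env^\infty \parallel \Env^\infty$.
For the step, distribute as in Lemma~\ref{L-split}. Tests refine $\Nil$, so
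the terms pairing a test with a step are $\top$, which leaves
\[
  F_{n+1}(t) \parallel F_{n+1}(u)
  = t \Seq u \sqcap (\Any \parallel \Any) \Seq (F_n(t) \parallel F_n(u))
  \sqsupseteq F_{n+1}(t \Seq u).
\]
For any $m$ and $n$, with $k = \max(m,n)$, it follows that
\[
  \Term \Seq t \Seq u \sqsubseteq F_k(t \Seq u)
  \sqsubseteq F_k(t) \parallel F_k(u) \sqsubseteq F_m(t) \parallel F_n(u).
\]
By (\ref{limit}), the choice of the right side over all $m$ and $n$ is
$\Term \Seq t \parallel \Term \Seq u$.
\end{proof}

\begin{corollary}[introduce-parallel-specification]\label{C-spec}
For all relations $q_0$, $q_1$, $r$, $r_0$ and $r_1$,
\[
  \rely r \Cap [q_0 \cap q_1] \;\sqsubseteq\;
  (\rely(r \cup r_0) \Cap \guar r_1 \Cap [q_0]) \parallel
  (\rely(r \cup r_1) \Cap \guar r_0 \Cap [q_1]).
\]
\end{corollary}

\begin{proof}
\begin{align*}
  & [q_0] \parallel [q_1]\\
  ={}& \why{distribute; Lemma~\ref{L-initial}, as
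            $\Term \sqsubseteq \Term \Seq t$ for every test $t$}\\
  & \textstyle\bigsqcap_{\sigma,\sigma' \in \Sigma}
    \tau(\{\sigma\} \cap \{\sigma'\}) \Seq
    (\Term \Seq \tau(q_0(\sigma)) \parallel \Term \Seq \tau(q_1(\sigma')))\\
  \sqsupseteq{}& \why{terms with $\sigma \neq \sigma'$ are $\top$;
                      Lemma~\ref{L-final}}\\
  & \textstyle\bigsqcap_{\sigma \in \Sigma}
    \tau(\{\sigma\}) \Seq \Term \Seq \tau(q_0(\sigma) \cap q_1(\sigma)).
\end{align*}
The last line is $[q_0 \cap q_1]$. Now apply (\ref{general}).
\end{proof}

\section{Related Work}\label{S-related}

The algebra, the definitions and the law are those of Hayes et al.\
\cite{HMWC17}, building on \cite{HCMWV16}. Their Lemma \emph{rely-guar} is
derived from \emph{iterated-assumption} and \emph{iterations-with-abort}. The
latter depends in turn on four lemmas that synchronise fixed, finite,
finite-with-infinite and possibly infinite iterations. A separate chain of
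lemmas justifies weakening a rely. Lemma~\ref{L-split} takes the place of all
of these, and Sections~\ref{S-algebra} and~\ref{S-law} do without the
following ingredients of their derivation:
\begin{itemize}
\item the axiom $a^\infty \parallel b^\infty = (a \parallel b)^\infty$;
\item conjunctivity, and the isolation and decomposition laws for iteration;
\item abort strictness, $c \parallel \bot = \bot$; and
\item the axiom that two program steps cannot synchronise.
\end{itemize}
Their equality is still available if wanted. Lemma~\ref{L-split} with $g = r$
gives one direction, and the other holds because
$\guar r \sqsubseteq \Env^\omega$, the identity of parallel. For the
postcondition version they use a lemma on weak conjunctions of specifications,
whose proof they outline. Corollary~\ref{C-spec} does not depend on it. The
case split on a test in Lemma~\ref{L-initial} is borrowed from their Lemma
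\emph{test-command-sync-command}.

The theory has since been extended by Hayes, Meinicke and Meiring
\cite{HMM21} and restructured by Hayes, Meinicke and Evangelou-Oost
\cite{HME24}, whose derivation is the closest to ours in outline. It first
distributes a rely over $c \parallel d$, as in (\ref{general}), and then splits
a specification into a parallel composition. We have adopted that order. Their
development retains conjunctivity and the infinite iteration axiom, and refers
back to \cite{HCMWV16,HMWC17} for the proofs of the iteration equalities. It
also has a general law for moving a final test out of a synchronisation, in an
algebra with an additional axiom that puts every command into an expanded form.
Lemma~\ref{L-final} needs no such axiom. The form of the rely body with $\Any$
in place of $\Prog \sqcap \epsilon(r)$ is taken from \cite{HMM21}. Meinicke and
Hayes \cite{MH24} view relies and guarantees as solutions of one-step fixed
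point equations in order to distribute them over sequential composition, and
in \cite{HM26} they prove equalities that distribute guarantees, and suitable
combinations of relies and guarantees, over parallel. Those equalities are
stronger than parallel introduction requires, and we do not reprove them.

The use of interchange to pair each rely with the opposite guarantee appears in
Hayes \cite{Hayes16}, who gives a two-step proof of a parallel introduction
law. That law concerns a different construct, the rely quotient, which is
defined as the most general command that implements a given command under given
interference. The counterpart of Lemma~\ref{L-split} is thus built into the
definition, whereas for the rely command of (\ref{law}) it has to be proved.
Rely/guarantee rules have also been derived in Kleene algebras
\cite{CKA11,AGS13}, which lack the aborting rely command used here.

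Fixed point induction itself is classical, and the rule for $c^\omega$ is
listed in \cite{HMWC17}. Our contribution is the observation that one
application of it does the work of the whole theory of synchronised iterations
in this proof.

\section{Conclusion}

Parallel introduction follows from the interchange axiom and one unfolding of a
rely in parallel with a guarantee. The argument inspects just one combination
of atomic steps: an environment step outside the rely, against a step of the
guarantee.

Nothing in Section~\ref{S-law} depends on the steps being indexed by pairs of
states, on how two program steps combine, or on conjunctivity. The last two are
points on which process algebras depart from the shared-memory interpretation
in \cite[Section 9]{HMWC17}. Theorem~\ref{T-main} therefore holds, with sets of
events in place of relations, in any event-based model that meets the
assumptions of Section~\ref{S-algebra}.

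\end{document}
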